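# Symbolic powers and Taylor's formula: a short proof of the De Stefani–Grifo–Jeffries theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Stefani, Grifo and Jeffries described the symbolic powers of primes in a polynomial ring over any field, or over a complete unramified discrete valuation ring, using ℤ-linear differential operators and a $p$-derivation. We give a short elementary proof. The main step is Taylor's formula, which holds because its two sides are ring homomorphisms that agree on coordinates. The same formula gives their theorem for singular algebras over a field.

## 1. Introduction

For a prime $Q$ of a ring $R$, put $Q^{(n)}=Q^nR_Q\cap R$. For an $R$-module $M$, let $D^b(R,M)$ denote the ℤ-linear differential operators $R\to M$ of order at most $b$. Thus $D^{-1}=0$, and an additive map $\partial$ lies in $D^b$ if, for every $r\in R$, the map $[\partial,r]\colon f\mapsto\partial(rf)-r\partial(f)$ lies in $D^{b-1}$. Write $D^b(R)=D^b(R,R)$.

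A *$p$-derivation* on a ring without $p$-torsion is a map $\delta$ such that $\phi(f)=f^p+p\,\delta(f)$ is a ring endomorphism.

We prove the main theorem of [DGJ25], Theorem B below, together with its version over a field.

**Theorem A.** *Let $K$ be any field, $Q$ a prime of $R=K[x_1,\dots,x_d]$, and $n\ge1$. Then*
$$Q^{(n)}=\{f\in R:\ \partial f\in Q\text{ for all }\partial\in D^{n-1}(R)\}.$$

**Theorem B.** *Let $V$ be a complete discrete valuation ring whose uniformizer is a prime number $p$. Let $\delta$ be any $p$-derivation on $R=V[x_1,\dots,x_d]$, let $Q$ be a prime of $R$ containing $p$, and let $n\geq1$. Then*
$$Q^{(n)}=\{f\in R:\ \delta^a(\partial f)\in Q\text{ for all }\partial\in D^b(R)\text{ and }a,b\ge 0\text{ with }a+b\le n-1\}.$$

### Previous work

Over a perfect field, Theorem A is the differential form of the Zariski–Nagata theorem; see [DDGHN]. In characteristic $p$, Abad [Ab] constructed differential operators from a $p$-basis and showed that absolute differential operators compute the order of an ideal on a regular variety. This essentially contains Theorem A in that characteristic. His treatment builds on the Kimura–Niitsuma theorem on $p$-bases of regular local rings.

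Theorem B was proved in [DGJ20] under a separability hypothesis on the residue field. The only proof of the general case that I know is the one in [DGJ25]. It works with the modules of principal parts $P^n_{R|\mathbb Z}$, which need not be finitely generated, and it uses:

- a direct sum decomposition and a localization theorem for these modules;
- an injectivity lemma for the universal differential operator, based on Cohen's coefficient fields;
- a splitting lemma, based on formal smoothness of $\mathbb Z/p^j\to V/p^j$, base change and projectivity theorems for principal parts, and Matlis duality;
- the results of [DGJ20] that the various differential powers are primary ideals.

### What is new

The contribution here is the proof. One classical lifting lemma, proved in full in §2, provides Hasse derivatives $\partial_\alpha$ on $R$ and a coefficient field at $Q$. Its uniqueness clause then gives Taylor's formula (§3), which expresses $f$ in terms of the residues of the $\partial_\alpha f$ at $Q$. Theorem A follows at once, and Theorem B follows after a short computation with $\delta$ (§4).

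The proof needs no principal parts, smoothness theory, duality or theory of differential powers. The operators are defined on $R$ from the start, so the localization problem that is the main obstacle in [DGJ25] does not arise. The only outside facts used are the existence of transcendence bases and $p$-bases of fields, and Hensel's lemma for a nilpotent ideal.

The proof also sharpens Theorem B: the single family $(\partial_\alpha)$, which is independent of $Q$, $n$, $f$ and $\delta$, suffices. In §5, which is not needed for Theorems A and B, we deduce the other symbolic power theorems of [DGJ25].

Several ingredients are borrowed. Lemma 1 goes back to Teichmüller, Mac Lane and Cohen [Co]; its proof applies the usual argument with $q$-th powers (see [Ho]) to a fibre product. Coefficient fields are used for Zariski–Nagata theorems in [BJN, Proposition 10.1] and in [DGJ25]. Lemmas 3 and 4 are variants of computations in [DGJ20]. Splitting off a maximal power of $p$ in the last step is adapted from [DGJ25].

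## 2. A lifting lemma

Let $\Lambda$ be a field, or a complete discrete valuation ring with uniformizer $p$. Put $\pi=0$ in the first case and $\pi=p$ in the second, and let $K=\Lambda/\pi\Lambda$. Bars denote images in residue fields. Choose a set of *coordinates* $B\subseteq\Lambda$ as follows.

- If $\operatorname{char}K=0$, then $B$ is a transcendence basis of $\Lambda=K$ over $\mathbb Q$.
- If $\operatorname{char}K=p$, then $B$ is a lift of a $p$-basis of $K$.

In the second case, for every power $q$ of $p$, the monomials in $\bar B$ with all exponents less than $q$ form a basis of $K$ over $K^q$. For $q=p$ this is the definition of a $p$-basis [Ma, §26], and the general case follows from the tower $K\supseteq K^p\supseteq\dots\supseteq K^q$.

**Lemma 1.** *Let $(A,\mathfrak n)$ be a local ring with $\mathfrak n^N=0$. If $\Lambda$ is a field, assume that $A$ contains a field. Let $\psi\colon K\to A/\mathfrak n$ be a homomorphism, and for each $t\in B$ let $w_t\in A$ lift $\psi(\bar t)$. Then exactly one ring homomorphism $\Lambda\to A$ induces $\psi$ and sends each $t$ to $w_t$.*

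*Proof.* Suppose $\operatorname{char}K=0$. The map $\mathbb Q[B]\to A$, $t\mapsto w_t$, sends nonzero elements to units, so it extends uniquely to $\mathbb Q(B)$. A lift of $\psi$ on a subfield $L\supseteq\mathbb Q(B)$ extends uniquely to $L(c)$ for any $c\in K$. Indeed, $c$ is a simple root of its minimal polynomial over $L$, and simple roots lift uniquely from $A/\mathfrak n$ to $A$. Zorn's lemma finishes this case.

Suppose $\operatorname{char}K=p$, and put $\Lambda'=\Lambda/p^N\Lambda$. By our hypotheses, any power of $p$ that vanishes in $\Lambda'$ vanishes in $A$. We seek a map $\Lambda'\to A$, and we construct its graph inside the ring
$$E=\{(c,w)\in\Lambda'\times A:\ \psi(\bar c)=\bar w\}.$$
The kernel $\mathfrak e=p\Lambda'\times\mathfrak n$ of $E\to K$ contains $p$, and $\mathfrak e^N=0$. For $i\ge1$, the binomial theorem shows that $y\equiv y'\pmod{\mathfrak e^i}$ implies $y^p\equiv y'^p\pmod{\mathfrak e^{i+1}}$. So, with $q=p^N$,
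$$y^q\text{ depends only on the image of }y\in E\text{ in }K.\tag{1}$$

Let $G\subseteq E$ be the subring generated by all $q$-th powers and all pairs $(t,w_t)$. The graph of any solution maps onto $K$, so by (1) it contains $G$. Existence and uniqueness therefore both follow if the projection $G\to\Lambda'$ is bijective.

*Surjectivity.* The ring $G$ maps onto $K^q[\bar B]=\Lambda'/p\Lambda'$. Since $p$ is nilpotent, it maps onto $\Lambda'$.

*Injectivity.* Since $G$ maps onto $K$, (1) shows that every $q$-th power in $E$ is the $q$-th power of an element of $G$. The $q$-th powers in $G/pG$ form a subring. Hence each $g\in G$ is congruent modulo $pG$ to a finite sum $\sum_\mu g_\mu^q\,\mu$, where $g_\mu\in G$ and $\mu$ runs over the monomials in the $(t,w_t)$ with exponents less than $q$.

If $g\in\mathfrak e$, linear independence over $K^q$ forces all $g_\mu\in\mathfrak e$. Then all $g_\mu^q=0$, so $g\in pG$. Iterating, every nonzero $g\in G$ equals $p^ih$ with $h\in G\setminus\mathfrak e$. The image of $h$ in $\Lambda'$ is a unit. If $g$ mapped to zero, then $p^i$ would vanish in $\Lambda'$, hence in $A$, giving $g=0$. ∎

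## 3. Taylor's formula

Let $R$ be $\Lambda[x_1,\dots,x_d]$ or a localization of it. Put $X=B\sqcup\{x_1,\dots,x_d\}$, and take an indeterminate $z_u$ for each $u\in X$. Multi-indices $\alpha\colon X\to\mathbb N$ have finite support. Let $R[[z]]$ be the ring of all formal sums $\sum r_\alpha z^\alpha$. A series whose constant term is a unit is invertible.

### Hasse derivatives

We construct a ring homomorphism
$$T\colon R\to R[[z]],\qquad T(f)=\sum_\alpha(\partial_\alpha f)\,z^\alpha,$$
with $\partial_0=\mathrm{id}$ and $T(u)=u+z_u$ for all $u\in X$.

For each $N\geq 1$, Lemma 1 with $\psi=\mathrm{id}_K$ gives a homomorphism
$$T_N\colon\Lambda\to\Lambda[z_t:t\in B]/(\pi,z)^N,\qquad t\mapsto t+z_t.$$
By uniqueness, $T_{N+1}$ reduces to $T_N$, and setting $z=0$ in $T_N$ gives the quotient map $\Lambda\to\Lambda/\pi^N\Lambda$. For $N>|\alpha|$, the coefficient of $z^\alpha$ in $T_N(c)$ lies in $\Lambda/\pi^{N-|\alpha|}\Lambda$. Since $\Lambda$ is complete, these coefficients define an element $\partial_\alpha c\in\Lambda$. This defines $T$ on $\Lambda$, and it is a homomorphism because every $T_N$ is one.

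Extend $T$ by $x_i\mapsto x_i+z_{x_i}$. It extends further to any localization, because $T(f)$ has constant term $f$.

We need two properties of $T$. First,
$$\partial_\alpha\in D^{|\alpha|}(R).\tag{2}$$
This follows by induction on $|\alpha|$, since multiplicativity of $T$ gives $[\partial_\alpha,r]=\sum_{0\ne\beta\le\alpha}(\partial_\beta r)\,\partial_{\alpha-\beta}$.

Second, modulo $\pi$, each $T(f)$ has only finitely many terms of degree less than any given $n$. This holds for $f\in\Lambda$ because $T_n(f)$ is a polynomial. It holds for the $x_i$, and it is preserved by sums, products and inverses. So $T$ induces a ring homomorphism
$$R\to(R/\pi R)[z]/(z)^n.\tag{3}$$

### The formula

Fix a prime $Q$ of $R$ containing $\pi$. Write $O=R_Q$, $\mathfrak m=QO$ and $\kappa=O/\mathfrak m$. The operators $\partial_\alpha$ on $O$ extend those on $R$.

For $n\ge1$, the local ring $A=O/(\pi O+\mathfrak m^n)$ contains the field $K$. Lemma 1, applied to the field $\kappa$ in place of $\Lambda$, gives a homomorphism $\sigma\colon\kappa\to A$ that is a section of $A\to\kappa$. For $u\in X$ put
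$$\varepsilon_u=u-\sigma(\bar u)\in\mathfrak mA.$$

**Proposition 2 (Taylor's formula).** *For every $f\in O$,*
$$f=\sum_{|\alpha|<n}\sigma\big(\overline{\partial_\alpha f}\big)\,\varepsilon^\alpha\qquad\text{in }A.\tag{4}$$
*In particular, if $\partial_\alpha f\in\mathfrak m$ whenever $|\alpha|<n$, then $f\in\pi O+\mathfrak m^n$.*

*Proof.* The right side is a composite of ring homomorphisms
$$O\to\kappa[z]/(z)^n\to A.$$
The first comes from (3) for the ring $O$. The second is $\sigma$ on coefficients and sends $z_u$ to $\varepsilon_u$. The composite agrees with the quotient map $O\to A$ modulo $\mathfrak mA$, and it sends each $u\in X$ to $\sigma(\bar u)+\varepsilon_u=u$. By uniqueness in Lemma 1, the two maps agree on $\Lambda$. They also agree on the $x_i$, hence on $O$. ∎

For example, take $R=\mathbb F_p(t)[x]$, $Q=(x^p-t)$ and $n=2$. With $\sigma(\bar x)=x$, formula (4) reads $f(t,x)\equiv f(x^p,x)+\frac{\partial f}{\partial t}(x^p,x)\,(t-x^p)$.

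## 4. Proofs of Theorems A and B

**Lemma 3.** *Let $P$ be a prime of any ring $S$, let $M$ be an $S_P$-module, and let $\partial\in D^b(S,M)$. Then $\partial(P^{(n)})\subseteq P^{n-b}M$, where $P^j=S$ for $j\le0$.*

*Proof.* Induct on $b$, the case $b=-1$ being trivial, and use
$$\partial(yh)=y\,\partial h+[\partial,y](h).$$
Taking $y\in P$ and $h\in P^{n-1}$ gives $\partial(P^n)\subseteq P^{n-b}M$ by induction on $n$. Now take $h\in P^{(n)}$ and $y\notin P$ with $yh\in P^n$. The same identity gives $y\,\partial h\in P^{n-b}M$, and $y$ is a unit of $S_P$. ∎

**Proof of Theorem A.** Lemma 3 with $M=O$ gives the inclusion $\subseteq$. If $f$ lies in the right side, then $\partial_\alpha f\in Q$ for $|\alpha|<n$, by (2). Proposition 2 with $\pi=0$ gives $f\in\mathfrak m^n\cap R=Q^{(n)}$. ∎

Now take the setting of Theorem B, so $\Lambda=V$ and $\pi=p$. Since $\phi(f)\equiv f^p\pmod Q$, the map $\phi$ preserves both $Q$ and its complement. So it extends to $O$, with $\phi(\mathfrak m)\subseteq\mathfrak m$. The extension still lifts the Frobenius map of $O/pO$, so $\delta f=(\phi(f)-f^p)/p$ extends $\delta$ to $O$.

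**Lemma 4.** *Let $f,g\in O$ and $a\ge0$ satisfy $f\equiv p^ag\pmod{\mathfrak m^{a+1}}$. Then $\delta^af$ is a unit if and only if $g$ is a unit.*

*Proof.* The formula for $\delta$ gives $\delta0=0$ and
$$\delta(y+h)\equiv\delta y+\delta h\pmod{hO},\qquad\delta(yh)=\phi(y)\,\delta h+h^p\,\delta y.$$
We claim that, for $k\ge0$,
$$f_1\equiv f_2\pmod{\mathfrak m^{k+1}}\quad\Longrightarrow\quad\delta f_1\equiv\delta f_2\pmod{\mathfrak m^k}.\tag{5}$$
This is trivial for $k=0$. For $k\ge1$, the sum rule reduces it to showing $\delta(yh)\in\mathfrak m^k$ for $y\in\mathfrak m$ and $h\in\mathfrak m^k$. That follows from the product rule, since $\delta h\in\mathfrak m^{k-1}$ by induction.

If $g\in\mathfrak m$, then $f\in\mathfrak m^{a+1}$, and applying (5) $a$ times gives $\delta^af\in\mathfrak m$.

Suppose $g$ is a unit. For any unit $v$ and any $k\ge1$,
$$\delta(p^kv)=p^{k-1}\big(\phi(v)-p^{k(p-1)}v^p\big)$$
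is $p^{k-1}$ times a unit. So $\delta^a(p^ag)$ is a unit, and by (5) it is congruent to $\delta^af$ modulo $\mathfrak m$. ∎

**Proof of Theorem B.** Let $f\in Q^{(n)}$, $\partial\in D^b(R)$ and $a+b\le n-1$. Lemma 3 gives $\partial f\in\mathfrak m^{a+1}$. Lemma 4 with $g=0$ then gives $\delta^a(\partial f)\in\mathfrak m\cap R=Q$.

Conversely, let $f\in R\setminus Q^{(n)}$. Let $a\geq 0$ be the largest integer with $f\in p^aO+\mathfrak m^n$. Then $a<n$, because $p^n\in\mathfrak m^n$. Write
$$f=p^ag+h,\qquad g\in O,\quad h\in\mathfrak m^n.$$
By maximality of $a$, we have $g\notin pO+\mathfrak m^{n-a}$. By Proposition 2, there is an $\alpha$ with $a+|\alpha|\le n-1$ such that $\partial_\alpha g$ is a unit. By (2) and Lemma 3, $\partial_\alpha h\in\mathfrak m^{a+1}$. Since $\partial_\alpha$ is additive,
$$\partial_\alpha f\equiv p^a\,\partial_\alpha g\pmod{\mathfrak m^{a+1}}.$$
Lemma 4 gives $\delta^a(\partial_\alpha f)\notin Q$. As $\partial_\alpha\in D^{|\alpha|}(R)$, the element $f$ is not in the right side. ∎

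## 5. Singular algebras and finiteness

Formula (4) also gives Theorems 3.7 and 3.9 of [DGJ25]. The latter extends a theorem of Cid-Ruiz [CR], who assumed separability.

**Theorem C.** *Let $S$ be essentially of finite type over a field $K$, and let $P$ be a prime of $S$. For all $n\ge1$,*
$$P^{(n)}=\{f\in S:\ \partial f=0\text{ for all }\partial\in D^{n-1}(S,S/P)\}.$$
*Moreover, there is a subfield $K_0\subseteq K$, depending on $P$ but not on $n$, such that:*

1. *$K_0$-linear operators suffice here, and also in Theorem A when $S$ is a polynomial ring;*
2. *the modules of principal parts and of differential operators of $S$ over $K_0$, of each order, are finitely generated.*

*Proof.* Lemma 3, with $M$ the fraction field of $S/P$, gives $\subseteq$. For the rest, write $S=R/I$ and $P=Q/I$, where $R$ is a localization of $K[x_1,\dots,x_d]$. Use the notation of §3 with $\Lambda=K$.

*Making (4) a fixed finite sum.* We claim that some cofinite subset $B'\subseteq B$ extends to a set of coordinates of $\kappa$. In characteristic $0$, take $B'=B$.

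In characteristic $p$, fix finitely many generators of $Q$. The coefficient $\partial_t$ of $z_t$ in $T$ is a derivation. Let $B'$ consist of those $t\in B$ for which $\partial_t$ kills these generators; it is cofinite by (3). For $t\in B'$, the derivation $\partial_t$ preserves $Q$. It therefore induces a derivation of $\kappa$ that kills $\kappa^p(B'\setminus\{t\})$ but not $t$. So $B'$ is $p$-independent in $\kappa$, and it extends to a $p$-basis [Ma, §26].

By Lemma 1 we may now choose $\sigma$, for each $n$, so that $\varepsilon_t=0$ for all $t\in B'$. Then (4) involves only multi-indices supported in the finite set $F=X\setminus B'$.

*The subfield.* Put
$$K_0=\{c\in K:\ \partial_\alpha c=0\text{ for all }0\ne\alpha\in\mathbb N^F\}.$$
This is the equalizer of two ring homomorphisms $K\to K[[z_u:u\in F]]$, so it is a field. By multiplicativity of $T$, the $\partial_\alpha$ with $\alpha\in\mathbb N^F$ are $K_0$-linear. By (4), these operators suffice in Theorem A.

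*The inclusion $\supseteq$.* Let $f\in R$ have image outside $P^{(n)}$. Then $f\notin IA$, where $A=O/\mathfrak m^n$. View $A$ as a $\kappa$-vector space through $\sigma$, and choose a linear form $\lambda\colon A\to\kappa$ with $\lambda(IA)=0$ and $\lambda(f)\ne0$. Scale $\lambda$ so that the finitely many values $\lambda(\varepsilon^\alpha)$, for $\alpha\in\mathbb N^F$ and $|\alpha|<n$, lie in $R/Q$. By (4),
$$\lambda(g)=\sum_{\alpha\in\mathbb N^F,\ |\alpha|<n}\lambda(\varepsilon^\alpha)\,\overline{\partial_\alpha g}\qquad(g\in R).$$
So $\lambda$ defines a $K_0$-linear operator $R\to R/Q$ of order at most $n-1$. It kills $I$, so it descends to an element of $D^{n-1}(S,S/P)$ that does not kill $f$.

*Finite generation.* In characteristic $0$ we have $K_0=K$. In characteristic $p$ we have $B'\subseteq K_0$ and $K=K^p[B]$. In both cases $\Omega_{S|K_0}$ is generated by the $du$ with $u\in F$. Let $\Delta$ be the kernel of $S\otimes_{K_0}S\to S$, so that $\Delta/\Delta^2=\Omega_{S|K_0}$. Then every $\Delta^i/\Delta^{i+1}$ is finitely generated over $S$, and hence so is each module of principal parts $(S\otimes_{K_0}S)/\Delta^{j+1}$. Its dual is the module of $K_0$-linear operators of order at most $j$, which is finitely generated because $S$ is noetherian. ∎
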